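\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\perm}{\operatorname{pm}}

\title{Asymptotics of Set Partition Pattern Avoidance\\ in the Arc and Restricted Growth Function Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gunby and P\'alv\"olgyi determined the growth exponent of every set partition pattern in the sense of Klazar. We treat the two other standard notions of avoidance. For arc diagrams, we find the exponent of every matching pattern. We also show that almost every pattern made of parallel paths with $d$ arcs is avoided by $n^{(1-1/\lfloor (d+1)^2/4\rfloor+o(1))n}$ partitions of $[n]$, although its Klazar exponent is $1-1/d$. The proofs rest on an information inequality for pattern-avoiding point sets, which also refines the exponent in the higher-dimensional Stanley--Wilf theorem to an inequality between a family and its projections. For restricted growth functions, we determine the growth of every pattern to within an exponential factor.
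\end{abstract}

\section{Introduction}
How many structures of size $n$ avoid a given pattern? For permutations, Marcus and Tardos \cite{MT} proved that the number is at most exponential. For set partitions there are three standard meanings of the question. One may restrict a partition to a subset, following Klazar \cite{K}. One may take a subword of its restricted growth function (RGF), as in \cite{S,M}. Or one may take a subgraph of its arc diagram, as in the work of Chen, Deng, Du, Stanley and Yan \cite{CDDSY} on crossings and nestings and of Bloom and Elizalde \cite{BE}.

In Klazar's setting, the patterns of exponential growth were identified in \cite{BBM,KM}. Gunby and P\'alv\"olgyi \cite{GP} then showed that a pattern of permutability $d\geq1$ has $e^{O(n)}n^{(1-1/d)n}$ avoiders. This paper takes up the same question in the other two settings.

The RGF setting turns out to reduce to Klazar's. The arc setting does not. There an avoider may have long blocks, and the pattern constrains many overlapping stretches of each block at once. It is not enough to know what each constraint costs, since one must also know how much of that cost neighboring constraints can share. Our main tool, Theorem \ref{info}, bounds this sharing.

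\section{Definitions and Preliminary Results}
\begin{defn}
An \emph{arc} of a set partition is a pair $u<v$ of consecutive elements of one block. Let $\pi$ and $\tau$ be partitions of $[k]$ and $[n]$.
\begin{itemize}
\item $\tau$ \emph{Klazar-contains} $\pi$ if some increasing map $[k]\to[n]$ pulls $\tau$ back to $\pi$.
\item $\tau$ \emph{RGF-contains} $\pi$ if this map can be chosen to preserve the order of the blocks, where the blocks of each partition are ordered by their minima.
\item $\tau$ \emph{arc-contains} $\pi$ if some increasing map $[k]\to[n]$ sends every arc of $\pi$ to an arc of $\tau$.
\end{itemize}
The numbers of partitions of $[n]$ avoiding $\pi$ in these three senses are denoted $B_n(\pi)$, $R_n(\pi)$ and $A_n(\pi)$, respectively.
\end{defn}
In the arc setting we always assume that $\pi$ has at least one arc. A \emph{matching} is a partition whose blocks have size at most $2$.

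\begin{defn}
For $\sigma_1,\ldots,\sigma_d\in S_N$, the \emph{correspondent partition} $[\sigma_1,\ldots,\sigma_d]$ has the blocks $\{a,N+\sigma_1(a),\ldots,dN+\sigma_d(a)\}$, $a\in[N]$. Its \emph{layers}, numbered $0,\ldots,d$, are the successive intervals of length $N$. The \emph{permutability} $\perm(\pi)$ is the least $d$ for which some such partition Klazar-contains $\pi$.
\end{defn}
A tuple $(\sigma_1,\ldots,\sigma_d)$ \emph{contains} $(\sigma'_1,\ldots,\sigma'_d)$ if a single set of positions carries a copy of $\sigma'_i$ in $\sigma_i$ for all $i$. This is equivalent to Klazar containment of the correspondent partitions \cite{GP}. It is also equivalent to their arc containment, because a path with $d$ arcs must be sent onto a whole block.

The arc setting needs a different statistic.
\begin{defn}
A \emph{layering} of $\pi$ of \emph{depth} $d$ is a nondecreasing map $\lambda:[k]\to\{0,\ldots,d\}$ such that $\lambda(v)=\lambda(u)+1$ for every arc $u<v$. Let $\ell(\pi)$ be the least depth of a layering, or $\infty$ if there is none. We put $1/\infty=0$.
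\end{defn}
For example, $13/25/46$ has the layering $0,0,1,1,1,2$, while $16/23/45$ has no layering. Both have permutability $2$.

\begin{defn}
Given a layering $\lambda$ of depth $d$, call $i$ a \emph{junction} if $0<i<d$ and no block meets both layer $i-1$ and layer $i+1$. The junctions cut $\{0,\ldots,d\}$ into \emph{segments}, where each junction belongs to both adjacent segments. Let $\nu_j$ be the number of intervals $\{x,\ldots,x+j\}$ that lie within a segment, and put
\[q(\lambda)=\max_{j\geq1}\,j\nu_j.\]
\end{defn}
The layers met by any one block lie within a single segment.

\begin{prop}\label{basic}
\begin{enumerate}
\item[(a)] If $[\sigma_1,\ldots,\sigma_d]$ arc-contains $\pi$, then $\ell(\pi)\leq d$.
\item[(b)] Every layering of depth $d$ has $d\leq q(\lambda)\leq\lfloor(d+1)^2/4\rfloor$. If $\pi$ is a matching, then $q(\lambda)=d$.
\item[(c)] $A_{n+1}(\pi)\leq(n+1)A_n(\pi)$.
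\end{enumerate}
\end{prop}
\begin{proof}
For (a), pull back the layers. For (b), we have $\nu_1=d$ and $\nu_j\leq d+1-j$ for $j\leq d$. In a matching every inner layer is a junction, so $\nu_j=0$ for $j\geq2$. For (c), deleting the largest element creates no new arc.
\end{proof}

\section{Old and New Results}
We will use the following theorem. Its second part was also proved by Cibulka and Kyn\v{c}l \cite{CK}, and the lower bound there goes back to Brightwell's work on random orders \cite{B}.
\begin{thm}[Gunby--P\'alv\"olgyi \cite{GP}]\label{old}
If $\perm(\pi)=d\geq1$, then $B_n(\pi)$ is within an exponential factor of $n^{(1-1/d)n}$. The number of $d$-tuples of permutations of $[n]$ avoiding a fixed $d$-tuple of length at least $2$ is within an exponential factor of $n^{(d-1/d)n}$.
\end{thm}

Our main result is the following.
\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] For every matching $\pi$,
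\[A_n(\pi)=n^{\left(1-\frac1{\ell(\pi)}+o(1)\right)n}.\]
\item[(b)] If $(\sigma_1,\ldots,\sigma_d)$ contains $(123,\ldots,123)$, then
\[A_n([\sigma_1,\ldots,\sigma_d])=n^{\left(1-\frac1{\lfloor(d+1)^2/4\rfloor}+o(1)\right)n}.\]
\item[(c)] An arbitrary pattern $\pi$ has $A_n(\pi)=n^{(1-o(1))n}$ if and only if it has no layering.
\end{enumerate}
\end{thm}
A random tuple of length $m$ fails the hypothesis of (b) with probability at most $(1-6^{-d})^{\lfloor m/3\rfloor}$. Thus (b) covers almost all correspondent partitions for each fixed $d$. Theorem \ref{main} follows at once from Proposition \ref{basic}(b), the trivial bound $A_n(\pi)\leq n^n$, and the next two theorems.

\begin{thm}\label{lower}
Every $\pi$ satisfies $A_n(\pi)\geq n^{(1-1/\ell(\pi)-o(1))n}$. If $\pi$ arc-contains $[123,\ldots,123]$, with $d$ copies of $123$, then $A_n(\pi)\geq n^{(1-1/\lfloor(d+1)^2/4\rfloor-o(1))n}$.
\end{thm}
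\begin{thm}\label{upper}
If $\lambda$ is a layering of $\pi$, then $A_n(\pi)\leq n^{(1-1/q(\lambda)+o(1))n}$.
\end{thm}

The method also says something new about permutation-tuples. Let $\F$ be a family of $d$-tuples and $S$ an interval of layers. Write $\F_S$ for the set of restrictions to $S$ of the correspondent partitions of members of $\F$.
\begin{thm}\label{projection}
Fix a $d$-tuple of permutations. Uniformly over all families $\F\subseteq S_n^d$ whose members avoid it,
\[|\F|^d\leq n!^{\,d-1+o(1)}\prod_{i=0}^{d-1}|\F_{[0,i]}|\,|\F_{[i+1,d]}|.\]
\end{thm}
The trivial estimate $|\F_S|\leq n!^{|S|-1}$ recovers the upper bound $d-1/d$ on the exponent in Theorem \ref{old}. Theorem \ref{projection} gives more whenever the projections are smaller.

In the RGF setting the answer is the same as in Klazar's.
\begin{thm}\label{rgf}
If $\perm(\pi)=d\geq1$, there are constants $c_2>c_1>0$ such that, for all $n$,
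\[c_1^nn^{(1-1/d)n}\leq R_n(\pi)\leq c_2^nn^{(1-1/d)n}.\]
\end{thm}

\section{Proof of Theorem \ref{lower}}
By Proposition \ref{basic}(c), we may assume that $n$ is divisible by any fixed integer. If $b<\ell(\pi)$ and $n=(b+1)N$, then all $N!^b$ partitions $[\sigma_1,\ldots,\sigma_b]$ avoid $\pi$. We take $b=\ell(\pi)-1$, or let $b\to\infty$ if $\ell(\pi)=\infty$. This gives the first bound.

For the second, put $j=\lfloor(d+1)/2\rfloor$ and $g=d+1-j$, so that $j\leq g$ and $jg=\lfloor(d+1)^2/4\rfloor$. Fix $B$ and consider correspondent partitions with $N$ blocks and layers $0,\ldots,Bg$. For each $0\leq a<B$, require that no two blocks appear in the same order in all of the layers $ag,\ldots,ag+j$. In other words, the restriction to these layers corresponds to a $j$-tuple avoiding $(12,\ldots,12)$.

A correspondent partition amounts to a perfect matching between each pair of consecutive layers, and our $B$ requirements involve disjoint sets of these matchings. By Theorem \ref{old}, the number of partitions obtained is $e^{O(N)}N^{B(g-1/j)N}$. Since $n=(Bg+1)N$, the exponent tends to $1-1/(jg)$ as $B\to\infty$.

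Suppose one of these partitions arc-contains $[123,\ldots,123]$. The first element of each of the three paths precedes the second elements of the others. Their starting layers therefore differ by at most $1$, and two of the paths start in the same layer $o$. These two lie in different blocks and appear in the same order in the layers $o,\ldots,o+d$. But some multiple $ag$ lies in $[o,o+g-1]$, and then $ag+j\leq o+d$. This contradicts the requirement for $a$.

\section{Windows and Resolutions}
In this section and the next two, fix a partition $\pi$ of $[k]$ and a layering $\lambda$ of depth $d$. Fix an integer $M>d+5$, and let $n$ be large in terms of $\pi$ and $M$. Put
\[\rho=\lceil(\log_2n)/M\rceil,\qquad Q=2^\rho.\]
We take the ground set to be $\{0,\ldots,n-1\}$ and write each element with $M$ digits in base $Q$, each digit consisting of $\rho$ bits. Entropy $H$, mutual information $I$ and unmarked logarithms are to base $Q$. Note that $\log n=M-o(1)$.

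\begin{defn}
A \emph{window} is a tuple $x_0<\cdots<x_d$ of elements of the ground set, regarded as a path with the arcs $x_{i-1}<x_i$. A set $W$ of windows is \emph{valid} if its members are pairwise disjoint, their paths together arc-avoid $\pi$, and $|W|\geq Q^{M-1}$.
\end{defn}
For $0\leq i<d$, take the segment containing $i$ and $i+1$. Let $L_i$ be its part up to $i$, and $R_i$ its part from $i+1$ on. If $X$ is a list of windows, $X_S$ denotes the list of their coordinates in $S$.

\begin{thm}\label{info}
There is a constant $c$, depending only on $d$, with the following property. Let $X$ be a random list of $N$ windows that always form a valid set, and suppose its distribution is invariant under reordering the list. Then
\[\sum_{i=0}^{d-1}I(X_{L_i};X_{R_i})\geq N(M-c).\]
\end{thm}

The plan is to split a valid set into boundedly many classes and to view each class at a suitable resolution. The resolution will be coarse enough that the occupied cells are cheap to list, but fine enough to reveal the dependence between the coordinates.

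\begin{defn}
A \emph{resolution} is a vector $t\in\{0,\ldots,M\}^{d+1}$. The \emph{$t$-cell} of a window is $(Y_0,\ldots,Y_d)$, where $Y_i$ consists of the first $t_i$ digits of $x_i$.
\end{defn}
Let $W$ be valid, with $|W|=N$. The \emph{type} of $w\in W$ consists of the following data:
\begin{itemize}
\item for each resolution $t$, the integer part $s(t)$ of the logarithm of the number of members of $W$ in the $t$-cell of $w$;
\item for $1\leq i\leq d$, the number $u_i$ of initial digits shared by $x_{i-1}$ and $x_i$.
\end{itemize}
There are at most $K=K(d,M)$ types. A \emph{class} consists of all windows of one type, and it is \emph{large} if it has at least $N/\ln n$ members.

Fix a large class $C$ and a resolution $t$, and regard $Y=(Y_0,\ldots,Y_d)$ as the cell of a uniformly random member of $C$. For every set $S$ of coordinates and every $i$ we have:
\begin{enumerate}
\item[(1)] $Y_S$ takes at most $Q^{H(Y_S)+2}$ values on $C$;
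\item[(2)] each of these values is taken by at most $NQ^{1-H(Y_S)}$ members of $W$;
\item[(3)] $H(Y_i)\geq t_i-2$.
\end{enumerate}
Indeed, $Y_S$ is the cell for the resolution $t'$ that agrees with $t$ on $S$ and is zero elsewhere. With $s=s(t')$, each of its values on $C$ is taken by between $Q^s$ and $Q^{s+1}$ members of $W$. So there are at most $NQ^{-s}$ values, and $|C|\geq N/Q$ gives
\[\log N-s-2\leq H(Y_S)\leq\log N-s.\]
This proves (1) and (2). For (3), the windows are disjoint, so each value of $Y_i$ is taken at most $Q^{M-t_i}$ times, while $|C|\geq Q^{M-2}$.

\begin{defn}
For a segment $S$ containing $i$, let $e_i^S=H(Y_i\mid Y_{S\setminus\{i\}})$. The \emph{freedom} of coordinate $i$ is
\[g_i(t)=\begin{cases}e_i^S&\text{if $i$ lies only in the segment $S$},\\ e_i^S+e_i^{S'}-t_i&\text{if $i$ is the junction of $S$ and $S'$}.\end{cases}\]
\end{defn}
Finally, put $u_0=u_{d+1}=0$ and $b_i=\max(u_i,u_{i+1})+1\leq M$. The first $b_i$ digits of $x_i$ distinguish it from its neighbors in the window.

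\section{Proof of Theorem \ref{info}}
Pattern avoidance enters only through the first lemma. Reading a pattern off the branchings along a dyadic path is an idea that appears, for matrices, in Fox's proof of the Marcus--Tardos theorem \cite{F}.

\begin{lemma}\label{comb}
If $t_i\geq b_i$ for all $i$, then $g_i(t)<12$ for some $i$.
\end{lemma}
\begin{proof}
Suppose that $g_i(t)\geq12$ for all $i$. We construct sets $C=C_0\supseteq C_1\supseteq\cdots\supseteq C_{d+1}$ with
\[|C_{i+1}|\geq\frac{|C_i|}{4(M\rho)^k}.\]
As $n$ is large, all these sets will have at least $N/Q$ members.

Given $C_i$, a segment $S\ni i$ and a bit position $v\leq t_i\rho$, say that $w\in C_i$ \emph{branches at $v$ in $S$} if some $w'\in C_i$ has the same $Y_{S\setminus\{i\}}$ as $w$, while $Y_i(w')$ and $Y_i(w)$ first differ at bit $v$.

Fix a value of $Y_{S\setminus\{i\}}$, and form the binary prefix tree of the values of $Y_i$ that occur with it in $C_i$. If a leaf $y$ has $\beta(y)$ ancestors with two children, then $\sum_y2^{-\beta(y)}=1$. So at most $2^z$ leaves have $\beta(y)\leq z$. By (1) and (2), the number of $w\in C_i$ that branch in $S$ at no more than $(e_i^S-5)\rho$ positions is at most
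\[Q^{H(Y_{S\setminus\{i\}})+2}\cdot Q^{e_i^S-5}\cdot NQ^{1-H(Y_S)}=\frac N{Q^2}\leq\frac{|C_i|}4.\]
There are $t_i\rho$ positions, and at most two segments contain $i$. Hence, for at least half of the windows $w\in C_i$, there are at least $(g_i(t)-10)\rho\geq2\rho$ positions at which $w$ branches in every segment containing $i$.

None of these positions lies in the first $u_i$ digits, since on $C$ those digits of $x_i$ are determined by $Y_{i-1}$. Likewise, none lies in the first $u_{i+1}$ digits. So at least $\rho\geq2k$ of them come after the first $b_i$ digits, and $Y_i(w)$ has the same bit at some $k$ of these. There are at most $2(M\rho)^k$ choices for this bit and this $k$-set of positions. Take the most popular choice, call its set of positions $V_i$, and let $C_{i+1}$ be the set of windows that made it.

Now fix $w\in C_{d+1}$. Consider strings that first differ from $Y_i(w)$ at distinct positions of $V_i$. If the common bit is $0$, an earlier position gives a larger string, and if it is $1$, a smaller one. We may therefore assign distinct positions of $V_i$ to the elements of $\lambda^{-1}(i)$ so that any such strings come in the order of these elements.

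For each block $T$ of $\pi$, choose a segment $S\supseteq\lambda(T)$ and start with $w_T=w$. For $i=d,d-1,\ldots,0$ in turn, we pass from $w_T\in C_{i+1}$ to $w_T\in C_i$ as follows. If $i\notin\lambda(T)$, we do nothing. Otherwise we replace $w_T$ by a witness of its branching in $S$ at the position assigned to the element of $T$ in layer $i$. This step changes no $Y_j$ with $j\in S\setminus\{i\}$. So at the end, for every $i\in\lambda(T)$, the string $Y_i(w_T)$ first differs from $Y_i(w)$ at the assigned position.

Send the element of $T$ in layer $i$ to $x_i(w_T)$. This map takes arcs to arcs and is increasing within each layer. Moreover, $x_i(w_T)$ shares its first $b_i$ digits with $x_i(w)$, so the layers are in the correct order. We have found a copy of $\pi$, a contradiction.
\end{proof}

\begin{lemma}\label{resolution}
Every large class has a resolution $t$ at which it occupies at most $Q^{M-2}$ cells and
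\[\sum_{i=0}^{d-1}I(Y_{L_i};Y_{R_i})\geq M-16d-20.\]
\end{lemma}
\begin{proof}
We refine the resolution step by step, starting from $t=0$, and stop as soon as $H(Y)\geq M-d-5$. Throughout, we maintain $g_i(t)\leq13$ for all $i$.

First take $t_i=\min(\theta,b_i)$ for $\theta=0,1,2,\ldots$, until $t_i=b_i$ for all $i$. At these resolutions, all but at most one digit of $Y_i$ can be read from one of its neighbors. So $e_i^S\leq1$ for some segment $S\ni i$. Since $e_i^{S'}\leq t_i$ always holds, we get $g_i(t)\leq1$.

After that, use Lemma \ref{comb} to choose $i$ with $g_i(t)<12$, and increase $t_i$ by one. This is possible because $t_i\leq H(Y)+2<M$ by (3). The step raises $g_i$ by at most $1$. It raises no other $g_j$, because further conditioning cannot increase entropy.

The process must stop, as there are finitely many resolutions. Each step raises $H(Y)$ by at most $d+1$, so in the end $H(Y)\leq M-4$. Now (1) gives the bound on the number of cells.

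It remains to estimate the terms of $H(Y)=\sum_iH(Y_i\mid Y_0,\ldots,Y_{i-1})$. If $i<d$ lies in only one segment $S$, its term is at most
\[H(Y_i\mid Y_{L_i\setminus\{i\}})=e_i^S+I(Y_i;Y_{R_i}\mid Y_{L_i\setminus\{i\}})\leq13+I(Y_{L_i};Y_{R_i}).\]
If $i$ is the junction of $S$ on the left and $S'$ on the right, then $L_i=\{i\}$, and by (3) its term is at most
\[e_i^S=g_i(t)+t_i-e_i^{S'}\leq15+H(Y_i)-H(Y_i\mid Y_{R_i})=15+I(Y_{L_i};Y_{R_i}).\]
The term for $i=d$ is at most $g_d(t)\leq13$. So the sum in the lemma is at least $M-d-5-15(d+1)$.
\end{proof}

Lemma \ref{resolution} concerns one random window from a fixed set. We now pass to the random list $X$.

For each valid set of size $N$, fix a resolution as in Lemma \ref{resolution} for each of its large classes. Let $Z$ record, for each large class $C$ of the set underlying $X$, its type, its size, its resolution, its occupied cells, and the integers $\iota_{C,i}=\lfloor I(Y_{L_i};Y_{R_i})\rfloor$. There are at most $K$ classes, each with at most $Q^{M-2}$ cells. Hence
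\[H(Z)=O_{d,M}(Q^{M-2})=o(N).\]
Fix $i$ and a value $z$ of $Z$. Given $Z=z$, the distribution of $X$ is still invariant under reordering.

Let $\xi$ and $\eta$ be possible values of $X_{L_i}$ and $X_{R_i}$ given $Z=z$. Call a pair $(a,a')\in[N]^2$ \emph{$C$-admissible} if, at the resolution recorded for $C$, the entries $\xi(a)$ and $\eta(a')$ together form the restriction to $L_i\cup R_i$ of a cell recorded for $C$. Let $E$ be the set of pairs $(\xi,\eta)$ with the following two properties:
\begin{itemize}
\item for each recorded $C$, there are at most $N^2Q^{4-\iota_{C,i}}$ $C$-admissible pairs;
\item there are disjoint sets $J_C\subseteq[N]$ with $|J_C|=|C|$ such that $(a,a)$ is $C$-admissible for all $a\in J_C$.
\end{itemize}
The actual pair $(X_{L_i},X_{R_i})$ always lies in $E$. The second property is clear. For the first, (1) and (2) bound the number of admissible pairs by
\[Q^{H(Y_{L_i\cup R_i})+2}\cdot NQ^{1-H(Y_{L_i})}\cdot NQ^{1-H(Y_{R_i})}\leq N^2Q^{4-\iota_{C,i}}.\]

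Now draw $\xi$ and $\eta$ independently from their distributions given $Z=z$. Reordering $\eta$ uniformly at random changes neither this joint distribution nor the first property. When the first property holds, the second requires a uniformly random perfect matching of $[N]$ with $[N]$ to consist of $|C|$ admissible pairs for each $C$, together with $N_0=N-\sum_C|C|$ other pairs. Thus $E$ has probability at most
\[\frac1{N!}\cdot\frac{N^{2N_0}}{N_0!}\prod_C\frac{\left(N^2Q^{4-\iota_{C,i}}\right)^{|C|}}{|C|!}\leq\left(e^2(K+1)\right)^NQ^{\sum_C|C|(4-\iota_{C,i})}.\]
Here we used $N!\geq(N/e)^N$ and bounded a multinomial coefficient by $(K+1)^N$.

If an event is certain under a joint distribution and has probability $p$ under the product of its marginals, then the mutual information is at least $\log(1/p)$. Therefore
\[I(X_{L_i};X_{R_i}\mid Z=z)\geq\sum_C|C|(\iota_{C,i}-4)-o(N).\]
We sum over $i$, using $\sum_i\iota_{C,i}\geq M-17d-20$ and $N_0\leq KN/\ln n$. Then we average over $z$ and apply
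\[I(X_{L_i};X_{R_i})\geq I(X_{L_i};X_{R_i}\mid Z)-H(Z).\]
This proves Theorem \ref{info} with $c=21d+21$.

\section{Proof of Theorem \ref{upper}}
Write $q=q(\lambda)$ and take $M>c$. Let $F_b(N)$ be the number of sets of $N$ disjoint increasing paths on the ground set, each with $b$ arcs, that together arc-avoid $\pi$.

\begin{lemma}\label{paths}
If $N\geq Q^{M-1}$, then $\log F_b(N)\leq(b+1)N\left((1-1/q)M+c+2\right)$.
\end{lemma}
\begin{proof}
We may assume $F_b(N)>0$. Choose one of these sets uniformly at random and list its paths in a uniformly random order. Call this list $X$, and let $X_x$ be the list of $x$-th elements, for $0\leq x\leq b$. For $x<y$ put
\[\Delta(x,y)=I(X_x;X_y\mid X_{x+1},\ldots,X_{y-1})\geq0.\]
The chain rule gives
\[H(X)=\sum_xH(X_x)-\sum_{x<y}\Delta(x,y),\qquad I(X_{[a,i]};X_{[i+1,a']})=\sum_{a\leq x\leq i<y\leq a'}\Delta(x,y).\]
For each $0\leq o\leq b-d$, the coordinates $o,\ldots,o+d$ form a list of windows to which Theorem \ref{info} applies. An interval $[x,y]$ within a segment crosses exactly $y-x$ of the cuts in that segment. So the theorem reads
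\[\sum_{[x,y]\text{ within a segment}}(y-x)\,\Delta(o+x,o+y)\geq N(M-c).\]
Sum these inequalities over $o$. A term $\Delta(x,x+j)$ receives total coefficient at most $j\nu_j\leq q$. Hence
\[\sum_{x<y}\Delta(x,y)\geq\frac{(b-d+1)N(M-c)}q,\]
and this is trivially true for $b<d$ as well. We also have $H(X)=\log F_b(N)+\log N!$, $\log N!\geq N(M-2)$ and $H(X_x)\leq NM$. It follows that
\[\log F_b(N)\leq NM\left(b-\frac{b+1-d}q\right)+(c+2)(b+1)N.\]
Since $d\leq q$, the expression in large parentheses is at most $(b+1)(1-1/q)$.
\end{proof}

Fix $B$. Given a partition that arc-avoids $\pi$, cut each block into consecutive pieces of $B+1$ elements, the last of which may be shorter. This deletes at most $n/(B+1)$ arcs, and there are at most $2^nn^{n/(B+1)}$ possibilities for the set of deleted arcs.

Suppose $N_b$ pieces have $b$ arcs, so that $\sum_b(b+1)N_b=n$. There are at most $(n+1)^{B+1}$ choices for these numbers, and then at most $\prod_bF_b(N_b)$ choices for the pieces. If $N_b<Q^{M-1}$, then $F_b(N_b)\leq n^{(b+1)N_b}=n^{o(n)}$. To the other factors we apply Lemma \ref{paths}. Altogether,
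\[A_n(\pi)\leq n^{\left(1-\frac1q+\frac{c+2}M+\frac1{B+1}+o(1)\right)n}.\]
Since $M$ and $B$ can be arbitrarily large, the theorem follows.

\section{Proof of Theorem \ref{projection}}
Let $\pi$ be the correspondent partition of the forbidden tuple. Its layers give a layering of depth $d$ without junctions, so $L_i=[0,i]$ and $R_i=[i+1,d]$.

Assume $\F$ is nonempty and choose a member uniformly at random. Let $X$ list the blocks of its correspondent partition in a uniformly random order. For fixed $M$ and large $n$, these $n$ windows form a valid set on a ground set of size $(d+1)n$. We have
\[H(X)=\log|\F|+\log n!,\qquad H(X_S)\leq\log|\F_S|+\log n!,\qquad nM\geq\log n!.\]
For $M>c$, Theorem \ref{info} therefore gives
\[\sum_{i=0}^{d-1}\left(\log|\F_{[0,i]}|+\log|\F_{[i+1,d]}|-\log|\F|+\log n!\right)\geq\left(1-\frac cM\right)\log n!.\]
We rearrange and let $M\to\infty$.

\section{Proof of Theorem \ref{rgf}}
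RGF containment implies Klazar containment, so $R_n(\pi)\geq B_n(\pi)$, and Theorem \ref{old} gives the lower bound. For the upper bound, it suffices to find a partition $\pi^*$ of permutability $d$ such that every partition that Klazar-contains $\pi^*$ RGF-contains $\pi$.

We first reduce to correspondent partitions. Split the ground set of $\pi$ into $d+1$ intervals, each meeting every block at most once. At the end of the first interval, insert one element for each block that misses it, in the order of the minima of these blocks. Complete the other intervals arbitrarily so that each meets every block. The result is a correspondent partition that RGF-contains $\pi$. So we may assume that $\pi=[\sigma_1,\ldots,\sigma_d]$, with $m$ blocks.

We use the following consequence of the lexicographic Ramsey theorem of Fishburn and Graham \cite{FG}. If $N$ is large in terms of $d$ and $m$, then every injective $f:[N]^{d+1}\to\mathbb R$ has a subgrid of side $m+1$ and a coordinate $j$ such that, on this subgrid, either $a_j<a'_j$ always implies $f(a)<f(a')$, or it always implies $f(a)>f(a')$.

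Let $\pi^*$ be a correspondent partition with layers $0,\ldots,d$ and blocks indexed by $a=(a_0,\ldots,a_d)\in[N]^{d+1}$, in which layer $i$ is sorted by $a_i$, with ties broken arbitrarily. Suppose $\tau$ Klazar-contains $\pi^*$. Let $x_i(a)$ be the image of the element of block $a$ in layer $i$, and let $f(a)$ be the minimum of the block of $\tau$ containing these images.

Pass to a subgrid as above, and relabel it as $\{0,\ldots,m\}^{d+1}$ in an order-preserving way. Let $v_1,\ldots,v_{m+1}$ be the values of coordinate $j$ in increasing order of $f$. For $r\in[m]$, let $a^r$ have $v_r$ in coordinate $j$ and $\sigma_1(r),\ldots,\sigma_d(r)$ in the other coordinates, in this order. Select the elements $f(a^r)$ and $x_i(a^r)$ for $i\neq j$.

We check that every selected $f(a^r)$ precedes every selected $x_i(a^s)$. If $j=0$, this holds because $f(a^r)\leq x_0(a^r)$. If $j\neq0$, take a point $a^*$ with $a^*_0=0$ and $a^*_j=v_{m+1}$. Then
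\[f(a^r)<f(a^*)\leq x_0(a^*)<x_0(a^s).\]
So the selected elements form a copy of $\pi$. Its first layer consists of the minima of the corresponding blocks of $\tau$, so it is an RGF copy. This finishes the proof.

\section{Set Partition Pattern Classes}
The sequence of jumps found in \cite{GP} carries over to two further kinds of classes.
\begin{cor}
\begin{enumerate}
\item[(a)] Let $\mathcal M$ be a nonempty set of matchings and let $d=\min_{\pi\in\mathcal M}\ell(\pi)$. The number of partitions of $[n]$ that arc-avoid every member of $\mathcal M$ is $n^{(1-1/d+o(1))n}$.
\item[(b)] Let $\mathcal C$ be a proper class of partitions closed under RGF containment. Let $d$ be the least positive permutability of a partition outside $\mathcal C$. If $d=1$, then $\mathcal C$ grows at most exponentially. Otherwise it grows within an exponential factor of $n^{(1-1/d)n}$.
\end{enumerate}
\end{cor}
\begin{proof}
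For the upper bounds, apply Theorem \ref{main}(a) or Theorem \ref{rgf} to a single excluded pattern. For the lower bounds, the class contains every $[\sigma_1,\ldots,\sigma_b]$ with $b<d$, and it is closed under deleting the largest element. We count these partitions as in the proof of Theorem \ref{lower}.
\end{proof}

\section{Further Directions}
We have not determined the exponent of every arc pattern. If $\ell(\pi)=d$, our bounds place it between $1-1/d$ and $1-1/\lfloor(d+1)^2/4\rfloor$. These agree for $d\leq2$, so the first open case is $d=3$, where the range is from $2/3$ to $3/4$. Does the exponent always exist, and is it always rational?

In the arc setting our error term is $n^{o(n)}$, which is weaker than the exponential error in Theorems \ref{old} and \ref{rgf}. Can the factor $n!^{o(1)}$ in Theorem \ref{projection} be replaced by $e^{O(n)}$? For $d=1$, this is the Stanley--Wilf statement proved by Marcus and Tardos.

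\begin{thebibliography}{99}
\bibitem{BBM} J. Balogh, B. Bollob\'as and R. Morris, Hereditary properties of partitions, ordered graphs and ordered hypergraphs, \emph{European J. Combin.} 27 (2006), 1263--1281.
\bibitem{BE} J. Bloom and S. Elizalde, Pattern avoidance in matchings and partitions, \emph{Electron. J. Combin.} 20(2) (2013), P5.
\bibitem{B} G. Brightwell, Random $k$-dimensional orders: width and number of linear extensions, \emph{Order} 9 (1992), 333--342.
\bibitem{CDDSY} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.
\bibitem{CK} J. Cibulka and J. Kyn\v{c}l, Better upper bounds on the F\"uredi--Hajnal limits of permutations, arXiv:1607.07491.
\bibitem{FG} P. C. Fishburn and R. L. Graham, Lexicographic Ramsey numbers, \emph{J. Combin. Theory Ser. A} 62 (1993), 280--298.
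\bibitem{F} J. Fox, Stanley--Wilf limits are typically exponential, arXiv:1310.8378.
\bibitem{GP} B. Gunby and D. P\'alv\"olgyi, Asymptotics of pattern avoidance in the Klazar set partition and permutation-tuple settings, arXiv:1707.07809.
\bibitem{K} M. Klazar, Counting pattern-free set partitions I: A generalization of Stirling numbers of the second kind, \emph{European J. Combin.} 21 (2000), 367--378.
\bibitem{KM} M. Klazar and A. Marcus, Extensions of the linear bound in the F\"uredi--Hajnal conjecture, \emph{Adv. in Appl. Math.} 38 (2007), 258--266.
\bibitem{M} T. Mansour, \emph{Combinatorics of Set Partitions}, CRC Press, 2013.
\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.
\bibitem{S} B. E. Sagan, Pattern avoidance in set partitions, \emph{Ars Combin.} 94 (2010), 79--96.
\end{thebibliography}

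\end{document}
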